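\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\fournat}{\mathsf{4NAT}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{A short proof of $\frac{23}{24}$-hardness for 2-to-1 Label Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Austrin, O'Donnell, and Wright that satisfiable $2$-to-$1$ Label Cover with $3$ and $6$ labels is $\NP$-hard to approximate within $\frac{23}{24}+\eps$. The pigeonhole principle takes the place of the Fourier expansion of their four-query predicate. The same argument improves the hardness factor for coloring $3$-colorable graphs from $\frac{16}{17}$ to $\frac{14}{15}$.
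\end{abstract}

\section{Introduction}

Hardness results for \emph{satisfiable} constraint satisfaction problems (CSPs) cannot start from Unique Label Cover, whose satisfiable instances are easy. Khot~\cite{Kho02} proposed $2$-to-$1$ Label Cover as a starting point for them. To \emph{$(c,s)$-decide} a CSP is to distinguish instances of optimum at least~$c$ from instances of optimum below~$s$. Khot conjectured that $(1,\eps)$-deciding $2$-to-$1$ Label Cover is $\NP$-hard once the label sets are large enough in terms of~$\eps$. The version with imperfect completeness was established in a line of work ending with~\cite{KMS23}. Recently Fei, Minzer, and Wang~\cite{FMW26} obtained perfect completeness for $4$-to-$1$ constraints, and a preprint of OpenAI~\cite{Ope26} announces the conjecture itself. We use none of these results.

Our subject is the smallest hard case, in which the two label sets have sizes $3$ and~$6$. Here the $3$-coloring result of Guruswami and Sinop~\cite{GS13} implies hardness of $(1,\frac{65}{66}+\eps)$-deciding. Austrin, O'Donnell, and Wright~\cite{AOW12} lowered the constant to~$\frac{23}{24}$. The journal version of their paper, written with Tan~\cite{AOTW14}, follows the same route and also shows that $(1,\frac{16}{17}+\eps)$-deciding $3$-Coloring is $\NP$-hard. Ni~\cite{Ni26} has since reached the factor $\frac{27}{29}$ for general graphs, and lists $\frac{16}{17}$ as the best known for $3$-colorable ones.

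\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{AOW12}, assuming only the standard hardness of Label Cover.

\begin{theorem}[\cite{AOW12}]\label{thm:main}
Let $\eps>0$. With label sets of sizes $3$ and $6$, it is $\NP$-hard to $(1,\frac{23}{24}+\eps)$-decide $2$-to-$1$ Label Cover.
\end{theorem}

The reduction of~\cite{AOW12} reads four colors $f(x),g(y),g(z),g(w)\in\Z_3$ from two Long Codes and checks that some color is missing. This predicate is called $\fournat$, for ``4-Not-All-There''. A small gadget derives Theorem~\ref{thm:main} from the following statement.

\begin{theorem}[\cite{AOW12}]\label{thm:nat}
Let $\eps>0$. It is $\NP$-hard to $(1,\frac23+\eps)$-decide $\fournat$.
\end{theorem}

The original proof writes $\fournat$ as a polynomial in cube roots of unity. This produces four kinds of correlations, which are handled by four different arguments. We keep the reduction but never expand the predicate. Call three colors a \emph{rainbow} if they are distinct. Our soundness proof has two steps.
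\begin{enumerate}
\item Of the three triples of answers that include $f(x)$, at most two are rainbows, and none is if the test accepts. These triples are identically distributed. So the rejection probability is at least $\frac32$ times the probability that $(f(x),g(y),g(z))$ is a rainbow.
\item If the Label Cover instance has small optimum, then $f(x),g(y),g(z)$ behave like independent random colors. They form a rainbow with probability about~$\frac29$.
\end{enumerate}
Thus the test rejects with probability at least about $\frac32\cdot\frac29=\frac13$.

Step~1 is the new idea. It leaves only three queries, whose distribution is that of the folklore variant of H{\aa}stad's test~\cite{Has01} for the constraint $a+b+c\neq0$ (see~\cite{AOW12}, and~\cite{BZ26} for general groups). Step~2 is then H{\aa}stad's argument, which we prove in full. A version of its one Fourier identity, and the invariance under shifts used below, also appear in~\cite{AOW12}. That paper remarks that a differently weighted test arises from the three-query test by a gadget. Using the three queries alone gives only~$\frac{26}{27}$, however; Step~1 shows that their analysis already suffices for~$\frac{23}{24}$.

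Neither of our two lemmas requires the Long Codes to be folded. As a result they also give a better bound for $3$-Coloring.

\begin{theorem}\label{thm:color}
Let $\eps>0$. It is $\NP$-hard to $(1,\frac{14}{15}+\eps)$-decide $3$-Coloring.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:test} contains the gadget, the test, and the two lemmas. Section~\ref{sec:nat} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:nat}. Section~\ref{sec:color}, which they do not depend on, proves Theorem~\ref{thm:color}.

\section{Preliminaries}\label{sec:prelims}

Elements of $\Z_3$ are called colors. For $x\in\Z_3^n$ and $t\in\Z_3$, the string $x+t$ has $t$ added to every coordinate. A function $f:\Z_3^n\to\Z_3$ is \emph{folded} if $f(x+t)=f(x)+t$ for all $x$ and~$t$.

\subsection{Definitions of problems}

An instance $\calI$ of a CSP is a list of constraints, with repetitions allowed. We write $\opt(\calI)$ for the largest fraction of them satisfied by one assignment.

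\paragraph{$\fournat$:} The variables take values in $\Z_3$, and a \emph{literal} is a variable plus a constant. A constraint names four literals and requires that some color be taken by none of them.

\paragraph{3-Coloring:} The variables are the vertices of a multigraph, and each edge requires its endpoints to have different colors.

\paragraph{Label Cover:} An instance is a bipartite multigraph $(U\cup V,E)$ with a map $\pi_e:[L]\to[K]$ on each edge. A labeling $\ell$ gives labels from $[K]$ to $U$ and labels from $[L]$ to~$V$. It satisfies $e=(u,v)$ if $\pi_e(\ell(v))=\ell(u)$. The instance is \emph{$2$-to-$1$} if each element of $[K]$ has exactly two preimages under each~$\pi_e$.

\medskip
The one result we cite is the PCP Theorem combined with parallel repetition.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
For each $\delta>0$ there are $K$ and $L$ for which $(1,\delta)$-deciding Label Cover is $\NP$-hard.
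\end{theorem}

\subsection{Fourier analysis on $\Z_3$}

Let $\omega=e^{2\pi i/3}$. For $A:\Z_3^n\to\R$ and $\alpha\in\Z_3^n$, put $\widehat A(\alpha)=\E_x[A(x)\omega^{-\alpha\cdot x}]$. Then $A(x)=\sum_\alpha\widehat A(\alpha)\omega^{\alpha\cdot x}$, and Parseval's identity gives $\sum_\alpha|\widehat A(\alpha)|^2\le1$ whenever $|A|\le1$. Let $\#\alpha$ be the size of the support of~$\alpha$. Given $\pi:[L]\to[K]$, $x\in\Z_3^K$, and $\alpha\in\Z_3^L$, define
\[
(x\circ\pi)_j=x_{\pi(j)},\qquad \pi(\alpha)_i=\sum_{j\in\pi^{-1}(i)}\alpha_j,\qquad\text{so that}\quad \alpha\cdot(x\circ\pi)=\pi(\alpha)\cdot x.
\]

\section{2-to-1 hardness}\label{sec:test}

We begin with the two gadgets of~\cite{AOW12}, composed into one.

\begin{lemma}\label{lem:gadget}
A $\fournat$ instance $\calI$ can be converted in polynomial time to a $2$-to-$1$ instance $\calH$ with $3$ and $6$ labels such that $\opt(\calH)\le\frac78+\frac18\opt(\calI)$, and $\calH$ is satisfiable if $\calI$ is.
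\end{lemma}

\begin{proof}
The vertices with three labels are the variables of $\calI$ and one new \emph{hub} per constraint. For each of the four literals $X+k$ of a constraint, add a vertex whose six labels are the pairs $(p,q)\in\Z_3^2$ with $p\ne q$. Join it to the hub by the map $(p,q)\mapsto p$, and to $X$ by the map $(p,q)\mapsto q-k$. Both maps are $2$-to-$1$. The new vertex can satisfy both of its edges exactly when the hub's color differs from $X+k$. Hence, given an assignment to~$\calI$, all eight edges of a constraint can be satisfied if and only if the constraint holds.
\end{proof}

\subsection{The test}

The following test is from~\cite{AOW12}, where it was found using the framework of~\cite{OW12}.

\begin{center}\framebox{$\fournat$ Test}\end{center}
Given $\pi:[L]\to[K]$ and functions $f:\Z_3^K\to\Z_3$ and $g:\Z_3^L\to\Z_3$:
\begin{itemize}
\item Draw $x\in\Z_3^K$ uniformly.
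\item Independently for each $j\in[L]$, draw a uniform sign $s\in\{\pm1\}$ and choose one of $y_j,z_j,w_j$ uniformly. Set the chosen entry to $x_{\pi(j)}$ and the other two to $x_{\pi(j)}+s$.
\item Reject if all three colors occur among $f(x),g(y),g(z),g(w)$.
\end{itemize}

The test has $3^K6^L$ equally likely outcomes, and it is symmetric in $y,z,w$. The pair $(y_j-x_{\pi(j)},\,z_j-x_{\pi(j)})$ is uniform over $(0,\pm1)$, $(\pm1,0)$, and $\pm(1,1)$, which are exactly the six pairs with nonzero sum. Since $-2=1$ in $\Z_3$, that sum is $x_{\pi(j)}+y_j+z_j$. So $(x,y,z)$ has the following description:
\begin{equation}\label{eq:law}
z=r-y-x\circ\pi,\qquad\text{with $x\in\Z_3^K$, $y\in\Z_3^L$, $r\in\{\pm1\}^L$ independent and uniform.}
\end{equation}
In particular, adding a constant to $y$, or to $z$, leaves the distribution of the pair $(y,z)$ unchanged, because the same constant can be subtracted from~$x$.

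\subsection{Analysis of the test}

\begin{lemma}\label{lem:count}
For all $f$ and $g$,
\[
\Pr[\text{the test rejects}]\ \ge\ \tfrac32\Pr[(f(x),g(y),g(z))\text{ is a rainbow}].
\]
\end{lemma}

\begin{proof}
Let $R$ count the rainbows among
\[
(f(x),g(y),g(z)),\qquad(f(x),g(y),g(w)),\qquad(f(x),g(z),g(w)).
\]
Two of the four answers are equal, and any two answers lie together in one of these triples. So $R\le2$. If the test accepts then $R=0$. Thus $\E[R]\le2\Pr[\text{the test rejects}]$. By symmetry, $\E[R]$ is three times the probability that the first triple is a rainbow.
\end{proof}

The second lemma says that, unless the Label Cover instance has a good labeling, we may replace $x$ by a fresh random string.

\begin{lemma}\label{lem:fresh}
Let $\calG$ be a Label Cover instance with $\opt(\calG)\le\delta$, and let $f_u:\Z_3^K\to\Z_3$ $(u\in U)$ and $g_v:\Z_3^L\to\Z_3$ $(v\in V)$ be arbitrary. Draw a uniform edge $e=(u,v)$, strings $x,y,z$ as in~\eqref{eq:law} with $\pi=\pi_e$, and an independent uniform $x'\in\Z_3^K$. Then
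\[
\Pr[(f_u(x),g_v(y),g_v(z))\text{ is a rainbow}]\ \ge\ \Pr[(f_u(x'),g_v(y),g_v(z))\text{ is a rainbow}]-6\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Fix one of the six rainbows $(a,b,c)$. Let $B_v$ and $C_v$ be the indicators of $g_v=b$ and $g_v=c$, and let $A_u$ be the indicator of $f_u=a$ minus its mean. Put $D_e=\E_{x,y,z}[A_u(x)B_v(y)C_v(z)]$. The difference of the two probabilities is the sum of $\E_e[D_e]$ over the six rainbows, so it suffices to show $\E_e[D_e^2]\le\delta$.

Fix $e$ and drop the subscripts $u,v$. Expanding $C(z)$ and using~\eqref{eq:law},
\begin{align*}
D_e&=\sum_\alpha\widehat C(\alpha)\,\E_x[A(x)\omega^{-\pi(\alpha)\cdot x}]\,\E_y[B(y)\omega^{-\alpha\cdot y}]\,\E_r[\omega^{\alpha\cdot r}]\\
&=\sum_\alpha\widehat C(\alpha)\,\widehat A(\pi(\alpha))\,\widehat B(\alpha)\,(-\tfrac12)^{\#\alpha},
\end{align*}
since $(\omega+\omega^{-1})/2=-\frac12$. By Cauchy--Schwarz and $\sum_\alpha|\widehat C(\alpha)|^2\le1$,
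\begin{equation}\label{eq:cs}
D_e^2\le\sum_\alpha|\widehat A(\pi(\alpha))|^2\,|\widehat B(\alpha)|^2\,4^{-\#\alpha}.
\end{equation}

Now label the vertices of $\calG$ independently at random. Each $u$ draws $\beta$ with probability $|\widehat{A_u}(\beta)|^2$, each $v$ draws $\alpha$ with probability $|\widehat{B_v}(\alpha)|^2$, and each takes a uniform element of the support of its vector. A vertex that draws nothing, or draws~$0$, takes an arbitrary label.

Consider a nonzero term of~\eqref{eq:cs}. It has $\pi(\alpha)\ne0$, because $\widehat A(0)=0$. With probability $|\widehat A(\pi(\alpha))|^2|\widehat B(\alpha)|^2$, vertex $u$ draws $\pi(\alpha)$ and $v$ draws~$\alpha$. Whichever label $u$ then takes has a preimage in the support of~$\alpha$, and $v$ takes that preimage with probability $1/\#\alpha\ge4^{-\#\alpha}$. Summing over~$\alpha$, the edge $e$ is satisfied with probability at least $D_e^2$. Hence $\E_e[D_e^2]\le\opt(\calG)\le\delta$.
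\end{proof}

\section{Hardness of $\fournat$}\label{sec:nat}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:nat}]
Take $\calG$ from Theorem~\ref{thm:lc} with $\delta=(\eps/10)^2$. We use folded Long Codes~\cite{BGS98}. For each $u\in U$, create a variable $X_{u,x}$ for every $x\in\Z_3^K$ with $x_1=0$. For general $x$, let $f_u(x)$ be the literal $X_{u,\,x-x_1}+x_1$. Define $g_v(y)$ for $v\in V$ and $y\in\Z_3^L$ in the same way. Assignments then correspond exactly to families of folded functions $f_u,g_v$. The instance $\calI$ has one constraint on $f_u(x),g_v(y),g_v(z),g_v(w)$ for each edge $e=(u,v)$ and each outcome of the test with $\pi=\pi_e$. There are $3^K6^L|E|$ constraints, so the reduction takes polynomial time.

\paragraph{Completeness.}
If $\ell$ satisfies $\calG$, set $f_u(x)=x_{\ell(u)}$ and $g_v(y)=y_{\ell(v)}$. These functions are folded. With $j=\ell(v)$, the four answers are $x_{\pi(j)},y_j,z_j,w_j$, which use only two colors. So $\calI$ is satisfiable.

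\paragraph{Soundness.}
Suppose $\opt(\calG)\le\delta$, and fix an assignment to $\calI$ and an edge~$e$. Adding $t$ to $z$ preserves the distribution of $(y,z)$ and adds $t$ to $g_v(z)$. Therefore $g_v(y)\ne g_v(z)$ with probability~$\frac23$. The color $f_u(x')$ is independent of these two, and it is uniform because $f_u$ is folded. So $(f_u(x'),g_v(y),g_v(z))$ is a rainbow with probability $\frac23\cdot\frac13=\frac29$. By Lemmas~\ref{lem:count} and~\ref{lem:fresh}, the fraction of violated constraints is at least
\[
\tfrac32\bigl(\tfrac29-6\sqrt\delta\bigr)=\tfrac13-9\sqrt\delta>\tfrac13-\eps.
\]

This proves Theorem~\ref{thm:nat}. Lemma~\ref{lem:gadget} turns $\calI$ into a $2$-to-$1$ instance that is satisfiable in the first case, and has optimum below $\frac78+\frac18(\frac23+\eps)=\frac{23}{24}+\frac\eps8$ in the second. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Hardness of 3-Coloring}\label{sec:color}

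Coloring constraints have no literals, so folding is unavailable. Following~\cite{AOTW14}, we encourage it with extra edges. Our analysis allows these edges a smaller share of the total, $\frac{3}{15}$ in place of~$\frac5{17}$.

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Take $\calG$ from Theorem~\ref{thm:lc} with $\delta=(\eps/2)^2$. Create vertices $(u,x)$ and $(v,y)$ for all $u\in U$, $x\in\Z_3^K$, $v\in V$, and $y\in\Z_3^L$. Write $f_u(x)$ and $g_v(y)$ for their colors. For each $e=(u,v)$ and each outcome of the test, add a new hub and fifteen edges:
\begin{itemize}
\item three parallel edges from the hub to each of $(u,x)$, $(v,y)$, $(v,z)$, $(v,w)$;
\item one edge from $(u,x)$ to $(u,x+1)$, one from $(v,y)$ to $(v,y+1)$, and one from $(v,z)$ to $(v,z+1)$.
\end{itemize}

\paragraph{Completeness.}
If $\calG$ is satisfiable, use the functions of Section~\ref{sec:nat} and give each hub the color that its neighbors miss. This coloring is proper.

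\paragraph{Soundness.}
Suppose $\opt(\calG)\le\delta$ and fix a coloring. Let $M$ be the number of monochromatic edges among the fifteen belonging to a random hub. When the test rejects, at least three edges at the hub are monochromatic. By Lemmas~\ref{lem:count} and~\ref{lem:fresh}, and because $x'$ has the same distribution as~$x$,
\begin{align*}
\E[M]+27\sqrt\delta\ \ge\ {}&\tfrac92\Pr[(f_u(x'),g_v(y),g_v(z))\text{ is a rainbow}]\\
&+\Pr[f_u(x')=f_u(x'+1)]+\Pr[g_v(y)=g_v(y+1)]+\Pr[g_v(z)=g_v(z+1)].
\end{align*}
Condition on $e$ and on the three triangles $x'+\Z_3$, $y+\Z_3$, $z+\Z_3$. Each of $x',y,z$ can be shifted separately without changing their joint distribution, so they are now independent uniform points of their triangles. The right side becomes $\frac92\rho+q_1+q_2+q_3$, where $\rho$ is the conditional probability of a rainbow, and $q_i$ is $0$, $\frac13$, or $1$ according as the $i$th triangle has three, two, or one colors.

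We claim that this quantity is at least~$1$. We may assume $q_1+q_2+q_3<1$. Then no triangle is monochromatic, and some triangle has three colors. So $\rho=p/3$, where $p$ is the probability that the points of the other two triangles have different colors. If one of those two has three colors, then $p=\frac23$ and $\frac92\rho=1$. Otherwise both have two colors, so $p\ge\frac13$ and the quantity is at least $\frac12+\frac23$.

Hence $\E[M]\ge1-27\sqrt\delta$, and the fraction of bichromatic edges is at most $\frac{14}{15}+\frac95\sqrt\delta<\frac{14}{15}+\eps$.
\end{proof}

\begin{thebibliography}{AOTW14}

\bibitem[ALM+98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3):501--555, 1998.

\bibitem[AOTW14]{AOTW14}
P.~Austrin, R.~O'Donnell, L.-Y.~Tan, and J.~Wright.
New NP-hardness results for 3-Coloring and 2-to-1 Label Cover.
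\emph{ACM Trans. Comput. Theory}, 6(1), 2014. arXiv:1210.5648.

\bibitem[AOW12]{AOW12}
P.~Austrin, R.~O'Donnell, and J.~Wright.
A new point of NP-hardness for 2-to-1 Label Cover.
arXiv:1204.5666, 2012.

\bibitem[AS98]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: a new characterization of NP.
\emph{J. ACM}, 45(1):70--122, 1998.

\bibitem[BGS98]{BGS98}
M.~Bellare, O.~Goldreich, and M.~Sudan.
Free bits, PCPs, and nonapproximability---towards tight results.
\emph{SIAM J. Comput.}, 27(3):804--915, 1998.

\bibitem[BZ26]{BZ26}
A.~Bhangale and Y.~Zhang.
Optimal inapproximability of generalized linear equations over a finite group.
arXiv:2605.10010, 2026.

\bibitem[FMW26]{FMW26}
Y.~Fei, D.~Minzer, and S.~Wang.
On the hardness of 4-to-1 games with perfect completeness.
arXiv:2610.12378, 2026.

\bibitem[GS13]{GS13}
V.~Guruswami and A.~K.~Sinop.
Improved inapproximability results for maximum $k$-colorable subgraph.
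\emph{Theory of Computing}, 9:413--435, 2013.

\bibitem[H{\aa}s01]{Has01}
J.~H{\aa}stad.
Some optimal inapproximability results.
\emph{J. ACM}, 48(4):798--859, 2001.

\bibitem[Kho02]{Kho02}
S.~Khot.
On the power of unique 2-prover 1-round games.
In \emph{Proc. 34th STOC}, pages 767--775, 2002.

\bibitem[KMS23]{KMS23}
S.~Khot, D.~Minzer, and M.~Safra.
Pseudorandom sets in Grassmann graph have near-perfect expansion.
\emph{Ann. of Math.}, 198(1):1--92, 2023.

\bibitem[Ni26]{Ni26}
Z.~Ni.
Improved NP-hardness of approximation for Max-3-Cut and for Max-$k$-Cut with small~$k$.
arXiv:2611.01402, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
Perfect completeness for 2-to-1 games.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[OW12]{OW12}
R.~O'Donnell and J.~Wright.
A new point of NP-hardness for Unique Games.
In \emph{Proc. 44th STOC}, 2012.

\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem.
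\emph{SIAM J. Comput.}, 27(3):763--803, 1998.

\end{thebibliography}

\end{document}
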